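\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\title{PERIODIC SCHERK SURFACES IN ALL METRIC SEMIDIRECT PRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every metric semidirect product $\R^2\rtimes_A\R$, unimodular or not, contains properly embedded doubly and singly periodic minimal surfaces of Scherk type. The doubly periodic ones exist for all directions of the ends and all areas of the period cell, and the singly periodic ones for every period in $\R^2$. Moreover, all lattices of $\R^2$ occur as period lattices of doubly periodic Scherk surfaces if and only if the group $\{e^{zA}\}$ is unbounded.
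\end{abstract}

\section{Introduction}

In this paper we extend the two classical families of Scherk to the semidirect product $\R^2\rtimes_A\R$ with its canonical metric, for an arbitrary real $2\times2$ matrix $A$, and we study which periods occur.

Menezes \cite{Men} constructed doubly and singly periodic Scherk surfaces when $A$ has zero diagonal. Up to a rotation of the coordinates, these are the unimodular groups, $\operatorname{tr}A=0$. Her doubly periodic examples lie over squares whose diagonals are on the coordinate axes and whose size is subject to a smallness condition. Both constructions use half-turns about horizontal lines, which are not isometries for general $A$. Ramos \cite{Ram} later obtained, for every $A$, minimal graphs bounded by a horizontal arc and two vertical half-lines. Without those half-turns, reflection does not complete such graphs.

In spaces with more symmetry there are the periodic examples of Mazet, Rodr\'iguez and Rosenberg \cite{MRR} and of Morabito and Rodr\'iguez \cite{MoR} in $\mathbb H^2\times\R$, and those of Cartier \cite{Car} in Heisenberg space. The theorem of Jenkins and Serrin \cite{JS} has been extended to Killing graphs by Nguyen \cite{Ng} in $\mathrm{Sol}_3$ and by Del Prete, Manzano and Nelli \cite{DMN} in general. Our surfaces, like the Plateau solutions of Meeks, Mira and P\'erez \cite{MMP}, are graphs in the direction $\partial_z$. This field is usually not Killing, and the comparison principle is not available.

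Our first family is doubly periodic, and exists for every $A$. The two directions of the ends and the area of the period cell can be prescribed freely, as in $\R^3$ (Theorem \ref{t1}). In $\R^3$ the cell has to be a rhombus. In contrast, if $\{e^{zA}\}$ is unbounded, then \emph{every} lattice of $\R^2$ is a period lattice. This covers Heisenberg space, $\mathrm{Sol}_3$ and all non-unimodular groups. For every remaining matrix we show that some lattice does not occur (Theorem \ref{t2}). Our second family is singly periodic, and exists for every $A$ and every period in $\R^2$ (Theorem \ref{t3}). When $\operatorname{tr}A=0$, most periods reduce to Menezes' construction by a left translation; we treat all the other cases.

Instead of minimizing area, we use degree theory to produce a connected family of compact minimal graphs. In it we select a graph whose topology cannot escape to infinity, and we pass to the limit. Only half-turns about vertical lines are needed to complete the limit. The idea of adjusting a side length in order to obtain a Scherk graph over a parallelogram appears in the work of Hoffman, Mart\'in and White on translators \cite{HMW}. We do not determine the precise asymptotics of the ends for general $A$, and our singly periodic surfaces are analogues of the orthogonal Scherk surface only.

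\section{Preliminary Results}

We write points of $X=\R^2\rtimes_A\R$ as $(p,z)$ and call $z$ the height. The canonical metric is $|e^{-zA}dp|^2+dz^2$; see \cite{MP}. At height $z$, a horizontal vector $v$ and a covector $\xi$ have norms
$$|v|_z=|e^{-zA}v|,\qquad |\xi|_z=|\xi\circ e^{zA}|.$$
The left translations $\Phi_h(p,z)=(e^{hA}p,z+h)$ are isometries. Reversing $z$ changes $A$ into $-A$, so we always assume $\tau=\operatorname{tr}A\ge0$.

Call a metric on $\R^3$ \emph{layered} if it has the form $g_z+dz^2$, where $g_z$ is a smooth family of inner products on $\R^2$. For such a metric, horizontal translations and half-turns about vertical lines are isometries, so vertical planes are minimal. In linear coordinates $(x,y)$, let $(g^{ij})$ be the inverse matrix of $g_z$ and let $\Delta=\det(g^{ij})$. The graph $z=u(p)$ has area $\int\Delta^{-1/2}W\,dx\,dy$, where $W^2=1+g^{ij}u_iu_j$. It is minimal exactly when
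\begin{equation}\label{mse}
g^{ij}u_{ij}+\Delta\,(u_y^2u_{xx}-2u_xu_yu_{xy}+u_x^2u_{yy})+\frac{\dot\Delta}{2\Delta}W^2+\frac12\dot g^{ij}u_iu_j=0.
\end{equation}
Here the dot is $d/dz$, and the coefficients are evaluated at $z=u$. In $X$ we have $\dot\Delta/2\Delta=\tau$. We denote by $N$ the unit normal, pointing upward on graphs, and we put $\nu=\langle N,\partial_z\rangle$.

Fix a smooth function $\psi$ with $0\le\psi'\le1$, equal to $z$ for $z\le0$ and constant for $z\ge1$. Let $\psi_n(z)=n+\psi(z-n)$, and let $X_n$ be $\R^3$ with the metric $|e^{-\psi_n(z)A}dp|^2+dz^2$. It agrees with $X$ below height $n$ and is Euclidean above height $n+1$. Since $\dot\Delta\ge0$, solutions of \eqref{mse} in $X$ or $X_n$ on a compact domain attain their minimum on the boundary. We call this the \emph{minimum principle}. In $X_n$, boundary values in $[-n,n]$ force $-n\le u\le n+1$.

\begin{proposition}\label{flat}
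Let $S$ be a connected minimal surface with $\nu\ge0$ in a layered metric.

(a) Either $S$ lies in a vertical plane, or $\nu>0$ in its interior.

(b) Suppose that the metric is Euclidean, $S$ is complete, and $\partial S$ consists of at most two vertical lines. If $N(\partial S)$ omits an arc of the equator, then $S$ is flat.
\end{proposition}

\begin{proof}
Near an interior zero of $\nu$, write $S$ as a graph $x=f(y,z)$ over its vertical tangent plane. Then $f$ solves a linear elliptic equation. By \cite{HW}, either $f\equiv0$, or its leading term is a harmonic polynomial of degree at least two, up to a linear change of variables. In the second case $f_z$, and hence $\nu$, would change sign. So the set of interior zeros of $\nu$ is open and closed, and (a) follows.

In (b) we may thus assume $\nu>0$ in the interior. Repeated Schwarz reflection gives a complete immersed minimal surface without boundary. Each reflection changes the normal $(N_1,N_2,N_3)$ into $(N_1,N_2,-N_3)$, so the Gauss map omits an arc. By Xavier's theorem \cite{X}, the Gauss map of a complete nonflat minimal surface omits at most six points.
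\end{proof}

\begin{proposition}\label{comp}
Consider layered metrics converging smoothly on compact sets to a layered metric. In the $n$-th one let $\Sigma_n$ be a properly embedded minimal surface, smooth up to the boundary, whose interior is a smooth graph. Assume that each point of $\partial\Sigma_n$ lies on a vertical plane leaving $\Sigma_n$ on one side.

(a) On compact sets, the second fundamental forms are bounded by $C/\min\{1,d\}$, where $d$ is the intrinsic distance to $\partial\Sigma_n$.

(b) Suppose that $\partial\Sigma_n$ converges smoothly on compact sets, with multiplicity one, to a locally finite union of vertical lines, possibly empty. Then the second fundamental forms are uniformly bounded on compact sets. If $q_n\in\Sigma_n$ converges, a subsequence of $(\Sigma_n,q_n)$ converges smoothly to a complete connected minimal surface $\Sigma$ bounded by some of these lines. Either $\Sigma$ lies in a vertical plane, or its interior is a smooth graph over a domain $\Omega$.

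(c) If the $\Sigma_n$ are graphs of uniformly bounded functions over a fixed disk, their gradients at the center are bounded.
\end{proposition}

\begin{proof}
If a curvature bound fails, the usual choice of points of almost maximal curvature, followed by dilation, gives a complete nonflat minimal surface in $\R^3$ with $\nu\ge0$. Its boundary is empty or, in (b), one vertical line. In the latter case the surface lies in a vertical half-space whose boundary contains the line, so the normals along the line lie in a half-circle. This contradicts Proposition \ref{flat}(b).

Pointed limits therefore exist, and Proposition \ref{flat}(a) applies to them. If $\nu>0$, the projection of the interior to $\R^2$ is a local diffeomorphism and a limit of injective maps, so it is injective.

If (c) failed, the limit through the points over the center would lie in a vertical plane. It has no boundary over the open disk, so it would contain a whole vertical line. This contradicts the height bound.
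\end{proof}

After a shift of $z$ and a linear change of $p$, the metrics $X_n$, seen from any of their points, form a precompact family. So in $X_n$ the constant in (a) depends only on $A$.

Minimal graphs need not minimize area, but they satisfy the following estimates. For graphs in $X$, a height estimate like (b) was proved by Ramos \cite{Ram}.

\begin{proposition}\label{area}
Let $\Sigma\subset X_n$ be a compact minimal graph, with piecewise smooth boundary, over a region in $\{|p|\le K\}$.

(a) If $\partial\Sigma\cap\{a-1<z<b+1\}$ has length at most $K$, then $\Sigma\cap\{a\le z\le b\}$ has area at most $C(A,K,a,b)$.

(b) If $z\le K$ on $\partial\Sigma$, then $z\le C(A,K)$ on $\Sigma$.
\end{proposition}

\begin{proof}
The Lie derivative of the metric along $Y=x\partial_x+y\partial_y$ is $2g_z$, so $\operatorname{div}_\Sigma Y=1+\nu^2$. For a function $\chi(z)$, and with $\eta$ the outer conormal, we obtain
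$$\int_\Sigma\chi\,(1+\nu^2)=\int_{\partial\Sigma}\chi\langle Y,\eta\rangle+\int_\Sigma\chi'\,\nu\,\langle N,Y\rangle .$$
Now $\nu$ times the area element is $\Delta^{-1/2}dx\,dy$. If $\chi'$ has compact support, the last integral is therefore bounded in terms of $A$, $K$ and $\chi$. This gives (a).

For (b), take $\chi=0$ for $z\le K$ and $\chi=1$ for $z\ge K+1$. Then the area above height $K+1$ is bounded. By the monotonicity formula, each unit ball centered on $\Sigma$ above height $K+2$ contains a definite amount of this area. This bounds the height.
\end{proof}

\begin{remark}\label{rem}
We will use two consequences for graphs $\Sigma_n\subset X_n$ as in Proposition \ref{comp}(b).

(i) Small intrinsic balls have area bounded below. So whenever Proposition \ref{area}(a) applies uniformly in $n$, connected subsets of a smaller slab have uniformly bounded intrinsic diameter, and the part of the limit in that slab is compact.

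(ii) If the domains of the $\Sigma_n$ are convex, then $\Omega$ is simply connected. Indeed, inside a Jordan curve of $\Omega$ the functions are uniformly bounded, by the minimum principle and Proposition \ref{area}(b). By Proposition \ref{comp}(c) they converge there.
\end{remark}

In the next proposition, $D$ is either a smooth compact convex domain or a strip $[0,b]\times\R$. In the case of a strip all functions are $2$-periodic in $y$.

\begin{proposition}\label{dir}
Consider \eqref{mse} in $X_n$, with smooth boundary values in $[-n,n]$.

(a) Let $\varphi\in C^2(\R^2)$ have bounded $C^2$ norm, and let $d$ be the Euclidean distance to a supporting line of $D$. If $u\le\varphi$ on $\partial D$, then $u\le\varphi+kd$ in $D$. If $u\ge\varphi$ on $\partial D$, then $u\ge\varphi-kd$. Here $k=k(A,n,\|\varphi\|_{C^2})$.

(b) Let $D_\lambda$, $0\le\lambda\le1$, be the images of $D$ under a path of linear isomorphisms (for a strip, dilations of $x$). Let the boundary values vary continuously in $C^\infty$. Then there is a compact connected set of pairs $(\lambda,u)$, in the $C^2$ topology, with $u$ a solution of the $\lambda$-th Dirichlet problem, that meets both $\lambda=0$ and $\lambda=1$.
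\end{proposition}

\begin{proof}
(a) Let $Q$ be the operator in \eqref{mse} with its coefficients evaluated at $z=u(p)\in[-n,n+1]$. For $f(d)=\mu^{-1}\log(1+md)$ we have $f''=-\mu f'^2$ and
$$Q(\varphi+f(d))\le-c\mu f'^2+C(1+f'^2).$$
Fix $\mu$ so that this is negative when $f'\ge1$. Then fix $m$ so that $f'\ge1$ whenever $f\le n+1+\sup|\varphi|$. Now $u-\varphi-f(d)$ cannot have a positive maximum, and $f(d)\le md/\mu$. The lower bound is proved in the same way.

(b) If $\varphi$ extends the boundary values, (a) gives $|u-\varphi|\le k\operatorname{dist}(\cdot,\partial D_\lambda)$. Dilating about a point by the inverse of this distance and applying Proposition \ref{comp}(c), we get a global gradient bound. Bounds in $C^{2,\alpha}$ follow from \cite[Theorem 13.7]{GT} and Schauder theory.

These bounds remain uniform if $\psi_n$ and the boundary values are multiplied by $s\in[0,1]$. Solutions are the fixed points of the compact map on $C^{1,\alpha}$ that solves the linear problem with frozen coefficients and frozen lower order terms. For $s=0$ this map is zero. Hence the Leray--Schauder degree on a large ball is $1$ for every $\lambda$, and the continuation theorem \cite{LS,Br} gives the connected set.
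\end{proof}

Finally, we need a lower barrier when $\tau>0$. For a nonconstant affine function $\xi$ on $\R^2$, put
$$r_\xi(h)=\frac{\pi}{2\tau}\sup_{z\le h}|d\xi|_z .$$

\begin{proposition}\label{arch}
Let $\tau>0$, $h<n$ and $r_\xi(h)<\infty$. Let $u$ solve \eqref{mse} in $X_n$ on a compact region $G$ of the plane, or of a quotient cylinder on which $\xi$ is defined. If $u>h$ on $\partial G\cap\{|\xi|\le r_\xi(h)\}$, then $u\ge h$ on $G\cap\{\xi=0\}$.
\end{proposition}

\begin{proof}
For functions of $\xi$ alone, \eqref{mse} has the first integral $e^{-\tau u}/W$. This gives the smooth minimal graphs
$$|\xi(p)|=\int_z^s\frac{|d\xi|_\zeta\,d\zeta}{\sqrt{e^{2\tau(s-\zeta)}-1}},\qquad z\le s.$$
For $s\le h$ they lie over $\{|\xi|\le r_\xi(h)\}$, and for $s<\min u$ they lie below the graph of $u$. Increase $s$ up to $h$. At a first contact all contact points would be interior. By the maximum principle, the compact graph of $u$ would then contain the whole barrier, which is unbounded below. So there is no contact.
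\end{proof}

\section{Doubly periodic Scherk minimal surfaces}

For a basis $(v,w)$ of $\R^2$ let $P=P(v,w)=\{\frac12(sv+tw):|s|,|t|\le1\}$. We call the sides parallel to $v$ \emph{upper} and those parallel to $w$ \emph{lower}. A \emph{Scherk piece over $(v,w)$} is a properly embedded, simply connected minimal surface $\Sigma\subset P\times\R$ of $X$ with the following properties:
\begin{itemize}
\item its boundary consists of the four vertical lines through the vertices, and its interior is a smooth graph over a subdomain of $P$;
\item it has four ends, each bounded by half-lines over the endpoints of one side, with $z\to+\infty$ for the upper sides and $z\to-\infty$ for the lower sides.
\end{itemize}
Its \emph{waist} is at height $h$ if the level $\{z=c\}$ contains arcs joining the two lines of each upper side for almost all $c>h$, and of each lower side for almost all $c<h$.

The half-turns about the four lines generate a group that moves $P$ simply transitively over the black cells of a checkerboard. By Schwarz reflection, the images of $\Sigma$ form a complete, properly embedded minimal surface invariant under the lattice generated by $2v$ and $2w$. Its quotient is the double of $\Sigma$, a sphere with four punctures. We call it a \emph{doubly periodic Scherk surface} with this \emph{period lattice}.

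We approximate Scherk pieces as follows. Round off the corners of the square $[-1,1]^2$ with copies of a fixed arc, scaled by a small factor $\kappa$, to get a smooth convex domain. Prescribe the value $n$ on what remains of the sides $t=\pm1$, and $-n$ on what remains of the sides $s=\pm1$. Along the corners interpolate smoothly by a monotone function that is independent of $\kappa$ up to scaling, with nonzero derivative where its value is in $(-n,n)$. Transport these data linearly to $P(v,w)$, and call the resulting Dirichlet problem in $X_n$ problem $\mathcal D_{n,\kappa}(v,w)$. We take $n\ge2$. As $\kappa\to0$, the boundary curve converges smoothly in $\{|z|<n\}$ to the four vertical lines.

For a solution $u$, define
$$H(u)=\sup_\alpha\,\min_\alpha u,$$
where $\alpha$ runs over the paths in the domain that join the two upper sides. It is continuous in $u$. If $c\in(-n,n)$ is a regular value, then $\{u=c\}$ contains exactly two arcs with endpoints on the boundary. If they cut off the upper sides, then $H\le c$. If they cut off the lower sides, then $H\ge c$. Hence, if $H(u)=0$, the first pattern occurs for $c>0$ and the second for $c<0$. In particular, $0$ is then a critical value.

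Let $\rho=|\det(v,w)|/\max\{|v|,|w|\}$ be the width of $P$. For $\epsilon>0$ put
$$\U_\pm=\big\{(v,w):\ \rho<\epsilon\min\{1,\pm(|v|-|w|)\}\big\}.$$

\begin{claim}\label{thin}
There is $\epsilon=\epsilon(A)>0$ with the following property. For every $n$ and every compact set $K\subset\U_+\cup\U_-$, if $\kappa$ is small enough and $(v,w)\in K$, then no solution of $\mathcal D_{n,\kappa}(v,w)$ has $0$ as a critical value.
\end{claim}

\begin{proof}
Otherwise, for each $\epsilon=1/j$ there is a counterexample, with $\kappa$ as small as we wish after $n$ and $K$ have been fixed. Move its critical point to the origin and dilate by $1/\rho$. The metrics converge to the Euclidean one and the vertices stay at least $1$ apart, so Proposition \ref{comp}(b) applies. The limit $S$ is complete, lies in a vertical slab of width $1$, and has a horizontal tangent plane. Thus it is not flat.

Both diagonals and the long sides have length at least $\big||v|-|w|\big|$, which tends to infinity after dilation. So at most two vertices remain in the limit. If two remain, the parallelograms converge to a half-strip, whose two angles add up to $\pi$. Along each line of $\partial S$ the inner conormal points into the limit of the parallelograms. In all cases, then, $N(\partial S)$ lies in at most two arcs of total length at most $\pi$. This contradicts Proposition \ref{flat}(b).
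\end{proof}

We fix this $\epsilon$. If $\tau>0$, let $\V$ be the set of bases for which some linear function $\xi$ satisfies $2r_\xi(1)<|\xi(v)|-|\xi(w)|$. If $\tau=0$, let $\V=\emptyset$.

\begin{claim}\label{sign}
Fix $(v,w)$ and $n$. There is $\delta\in(0,1)$ such that, for all small $\kappa$, every solution of $\mathcal D_{n,\kappa}(v,\delta w)$ has $H>0$ and every solution of $\mathcal D_{n,\kappa}(\delta v,w)$ has $H<0$. If $(v,w)\in\V$ and $\kappa$ is small, every solution of $\mathcal D_{n,\kappa}(v,w)$ has $H>0$.
\end{claim}

\begin{proof}
The coordinate $s$ on $P(v,\delta w)$ is a linear function independent of $\delta$. Choose a smooth $\varphi(s)\le n$ with $\varphi(0)=n$ and $\varphi=-n$ for $|s|\ge\frac12$. Proposition \ref{dir}(a), applied to the line of an upper side, gives $u\ge\varphi-k\delta|w|$. For small $\delta$ we get $u>0$ on the segment $s=0$, so $H>0$. Symmetrically, for $(\delta v,w)$ we get $u<0$ on a segment joining the lower sides, so $H<0$.

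If $(v,w)\in\V$, the strip $\{|\xi|\le r_\xi(1)\}$ misses the closed lower sides. For small $\kappa$ it meets the boundary only where $u=n$. By Proposition \ref{arch}, $u\ge1$ on the segment $\xi=0$, which joins the upper sides.
\end{proof}

\begin{proposition}\label{path}
Every path of bases from $\U_+\cup\V$ to $\U_-$ contains a basis over which there is a Scherk piece with waist at height $0$.
\end{proposition}

\begin{proof}
Fix $n$. Shrinking $w$ preserves $\U_+$, and shrinking $v$ preserves $\U_-$. So we can prolong the path inside $\U_+\cup\U_-$ until Claim \ref{sign} gives $H>0$ at its start and $H<0$ at its end. Choose $\kappa_n$ so small that Claim \ref{thin} applies to the added parts, and that the boundary curves over the original path approach the four vertical lines smoothly as $n\to\infty$.

By Proposition \ref{dir}(b) there is a solution $u_n$ with $H(u_n)=0$. By Claim \ref{thin}, its basis lies on the original path. Passing to a subsequence, these bases converge to some $(v,w)$.

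Let $\Sigma_n$ be the graph of $u_n$. Propositions \ref{comp}(b) and \ref{area}(a) bound its curvature and area in every horizontal slab. Its level arcs at regular heights near $1$ and near $-1$ link the four nearly vertical boundary arcs cyclically. By Remark \ref{rem}(i) they have bounded intrinsic diameter. Hence the limit $\Sigma$, based at a boundary point, contains all four lines, and so it is not contained in a vertical plane. By Proposition \ref{comp}(b) and Remark \ref{rem}, it is properly embedded, and its interior is a graph over a simply connected domain.

For almost every $c$, the level arcs of $\Sigma_n$ at height $c$ converge to level arcs of $\Sigma$. This gives the waist condition. Four of these arcs, at heights near $\pm1$, together with four vertical segments, bound a compact disk in $\Sigma$. Its complement consists of four simply connected pieces, each with connected boundary. Apply the minimum principle and Proposition \ref{area}(b) to the corresponding parts of $\Sigma_n$. We find that $z$ is bounded below on the two upper pieces and bounded above on the two lower ones. By properness, $z\to+\infty$ and $z\to-\infty$ on them respectively.
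\end{proof}

The basis $(\lambda v,w/\lambda)$ lies in $\U_+$ for large $\lambda$ and in $\U_-$ for small $\lambda$. We have proved the following.

\begin{theorem}\label{t1}
Let $A$ be any real $2\times2$ matrix and $(v,w)$ any basis of $\R^2$. For some $\lambda>0$ there is a Scherk piece over $(\lambda v,w/\lambda)$ with waist at height $0$. Thus $\R^2\rtimes_A\R$ contains properly embedded doubly periodic Scherk minimal surfaces with waist at height $0$, with any two distinct directions for the upper and lower sides, and with any area of the period cell.
\end{theorem}

We now prescribe the lattice itself.

\begin{proposition}\label{unb}
If $\{e^{zA}:z\in\R\}$ is unbounded, every lattice $\Lambda\subset\R^2$ has a basis over which there is a Scherk piece.
\end{proposition}

\begin{proof}
Put $B_h=(e^{-hA}v,e^{-hA}w)$. The isometry $\Phi_h$ takes Scherk pieces over $B_h$ to Scherk pieces over $(v,w)$. By Proposition \ref{path}, it suffices to find a basis of $\Lambda$ for which the path $h\mapsto B_h$ meets both $\U_+\cup\V$ and $\U_-$. The width of $B_h$ is
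$$\rho(h)=e^{-\tau h}|\det(v,w)|/\max\{|v|_h,|w|_h\}.$$
Since $r_{\xi\circ e^{hA}}(1)=r_\xi(1+h)$, we also have:
\begin{itemize}
\item[$(*)$] If $\tau>0$, $|\xi(v)|>|\xi(w)|$, and $|\xi|_z\to0$ as $z\to-\infty$, then $B_h\in\V$ for $h\ll0$.
\end{itemize}

\emph{Suppose $\tau>0$ and $\det A>0$.} Every covector decays as $z\to-\infty$, so $(*)$ applies to every basis. Replacing $w$ by $w+kv$ with $k$ large, we get $B_0\in\U_-$.

\emph{Suppose $A$ has eigenvalues $\lambda_1>0\ge\lambda_2$.} Let $\xi_1,\xi_2$ be the coordinates in a basis of unit eigenvectors, and let $Q_t=e^{-t}\xi_1^2+e^t\xi_2^2$. These forms have constant determinant, so their minimum over $\Lambda\setminus\{0\}$ is bounded in $t$. Locally this minimum involves finitely many of the functions $t\mapsto Q_t(p)$, and each of those is unbounded. So for some $t$ it is attained by vectors $v,w$ that define different functions. Two independent shortest vectors of a planar lattice form a basis. After interchanging them if necessary,
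$$|\xi_1(v)|>|\xi_1(w)|,\qquad|\xi_2(v)|<|\xi_2(w)|.$$
As $h\to+\infty$ we have $|p|_h=e^{-\lambda_2h}|\xi_2(p)|+O(e^{-\lambda_1h})$ and $\rho(h)=O(e^{-\lambda_1h})$. Hence $B_h\in\U_-$ for $h\gg0$. For $h\ll0$, the symmetric computation gives $B_h\in\U_+$ if $\tau=0$, and $(*)$ with $\xi=\xi_1$ gives $B_h\in\V$ if $\tau>0$.

\emph{Suppose $A\ne0$ is nilpotent.} In suitable orthonormal coordinates, $|p|_h^2=(x-\beta hy)^2+y^2$ with $\beta\neq0$. If $\Lambda$ has a primitive vector $(a,0)$, choose a basis with $v-w=(a,0)$. As $h\to\pm\infty$, we have $\rho(h)\to0$, while $|v|_h-|w|_h$ has the two limits $a$ and $-a$. So the path meets $\U_+$ and $\U_-$. If $\Lambda$ has no such vector, the Euclidean algorithm gives bases with $0<|y(v)|<|y(w)|<\delta$, for any $\delta>0$. At the height where $|v|_h=|y(v)|$, we have $\rho(h)<\delta$ and $|w|_h\ge|\det(v,w)|/\delta$. So $B_h\in\U_-$ there if $\delta$ is small. Likewise $B_h\in\U_+$ at the height where $|w|_h=|y(w)|$.
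\end{proof}

\begin{remark}
In the last case, $B_h\in\U_-$ whenever $|h|$ is large, and $B_h\in\U_+$ on an interval. So in Heisenberg space some bases carry two Scherk pieces with different waists.
\end{remark}

For the remaining matrices, a weak form of the rhombus condition survives. If $\{e^{zA}\}$ is bounded, there are linear coordinates $(x,y)$, with the standard area form, in which $e^{zA}$ is the rotation by an angle $\omega z$. Let $\|\cdot\|$ be the Euclidean norm of these coordinates. We may assume $\omega\ne0$, since $A=0$ defines the same metric as a nonzero skew-symmetric matrix.

\begin{proposition}\label{bdd}
If $\{e^{zA}\}$ is bounded and there is a Scherk piece over $(v,w)$, then
$$\big|\,\|v\|-\|w\|\,\big|\le C(A)\,\big(1+|\det(v,w)|^{1/3}\big).$$
\end{proposition}

\begin{proof}
Let $\Sigma$ be the piece and $u$ its graphing function. We first describe the ends. Vertical translation by $2\pi/\omega$ is an isometry. Let $E$ be an upper end, let $d(p)$ be the Euclidean distance to the line of its side, and let $m(z)$ be the maximum of $d$ on $E$ at height $z$. Comparison with vertical planes gives $m(z)\le\max\{m(z_1),m(z_2)\}$ for large $z_1<z<z_2$. So $m$ has a limit $m_\infty$.

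Take a limit of vertical translates of $E$, based at points realizing $m$, using Proposition \ref{comp}(b). It is a complete surface in $P\times\R$, with boundary in $\{d=0\}$, on which $d$ attains its maximum $m_\infty$. If $m_\infty>0$, it would be a whole vertical plane, which is impossible. So all limits of translates lie in $\{d=0\}$. High up, $E$ is therefore a covering of the vertical strip over its side, and it has one sheet because each boundary line is covered once. Thus $E$ converges smoothly to the strip. The lower ends behave in the same way.

Where $Du\neq0$, let $\theta$ be the polar angle of $Du$, and define $t$ by $\tanh t=\nu$. Both extend smoothly to $\partial\Sigma$, where $t=0$, and $t\to\infty$ at the zeros of $Du$. Put
$$\ell(\theta,z)=|\cos\theta\,dx+\sin\theta\,dy|_z=\ell(\theta-\omega z,0),\qquad R=|du|_u=1/\sinh t .$$
At a given point, take derivatives in a constant positive basis of $\R^2$ that is orthonormal at that height, with $u_1=R$ and $u_2=0$. Since $\Delta=1$, we have
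$$R_1=u_{11}+\tfrac12\dot g^{11}R^2,\quad R_2=u_{12},\quad \theta_i=\frac{\ell^2u_{2i}}{R},\quad dt=-\frac{dR}{RW},$$
and \eqref{mse} reads $R_1+W^2u_{22}=0$. Hence $\theta_1=-\ell^2Wt_2$ and $\theta_2=\ell^2t_1/W$. In terms of the Hodge star of $\Sigma$, this is the first of the identities
$$d\theta=\ell^2*\!dt,\qquad d*\!dz=\frac{\ell_z}{\ell}\,dz\wedge*dz .$$
The second is the divergence form of \eqref{mse}, namely $\partial_i(g^{ij}u_j/W)=\dot g^{ij}u_iu_j/2W$. For $\beta=\ell^{-1}*\!dz$, these identities and $d\ell=\ell_\theta(d\theta-\omega\,dz)$ give
\begin{equation}\label{db}
d\beta=-\ell_\theta\,dt\wedge dz=\omega^{-1}(dt\wedge d\ell-\ell_\theta\,dt\wedge d\theta).
\end{equation}

We now apply Stokes' theorem on $\Sigma\cap\{|z|\le k\}$, with $k\to\infty$. On the four horizontal boundary arcs, $t$, $dt$ and $d\theta$ tend to $0$. On each vertical line, $\theta$ stays in an interval whose length is the angle of $P$ at that vertex. For $T\ge1$, the form $\min\{t-T-1,0\}\,d\theta$ therefore yields
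\begin{equation}\label{en}
\int_{\{t<T+1\}}\ell^2|\nabla t|^2=\int_{\{t<T+1\}}dt\wedge d\theta\le2\pi(T+1).
\end{equation}

Let $\chi(t)$ be $1$ on $[0,1]$, affine on $[1,T+1]$, and $0$ afterwards. The form $\chi\beta$ vanishes along the vertical lines. Along a horizontal arc, $\beta$ is $R/W$ times the Euclidean length element, with a positive sign at the top and a negative sign at the bottom. So the boundary integral of $\chi\beta$ tends to $2(\|v\|-\|w\|)$.

The form $\chi\,dt\wedge d\ell=-d(\ell\chi\,dt)$ contributes nothing in the limit. By \eqref{db} and \eqref{en}, the integral of $\chi\,d\beta$ is thus at most $CT$ in absolute value. The set $\{t\ge1\}$ has area at most $|\det(v,w)|/\tanh1$. By the Cauchy--Schwarz inequality and \eqref{en}, the integral of $\chi'dt\wedge\beta$ is at most $C(|\det(v,w)|/T)^{1/2}$ in absolute value. Taking $T=1+|\det(v,w)|^{1/3}$ finishes the proof.
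\end{proof}

Still assuming that $\{e^{zA}\}$ is bounded, choose a lattice $\Lambda_0$ of area $1$ that has no basis with $\|v\|=\|w\|$. A generic lattice will do. Given a basis, change the sign of $w$ so that the Euclidean angle $\alpha$ between $v$ and $w$ is at most $\pi/2$. Since $1-\cos\alpha\le\sin^2\alpha$,
$$(\|v\|-\|w\|)^2\ge\|v-w\|^2-\frac{2}{\|v\|\,\|w\|}.$$
The right side is bounded below by a positive constant for all but finitely many bases. So $\big|\|v\|-\|w\|\big|\ge c>0$ for all bases of $\Lambda_0$. By Proposition \ref{bdd}, a Scherk piece over a basis of $K\Lambda_0$ would force $cK\le C(1+K^{2/3})$, which fails for large $K$. Together with Proposition \ref{unb}, applied to $\frac12\Lambda$, this proves our second theorem.

\begin{theorem}\label{t2}
The following are equivalent for a real $2\times2$ matrix $A$.

(a) Every lattice $\Lambda\subset\R^2$ is the period lattice of a doubly periodic Scherk minimal surface in $\R^2\rtimes_A\R$.

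(b) The group $\{e^{zA}\}$ is unbounded. That is, the Lie group $\R^2\rtimes_A\R$ is neither $\R^3$ nor the universal cover $\widetilde{\mathrm E}(2)$ of the group of rigid motions of the plane.
\end{theorem}

\section{Singly periodic Scherk minimal surfaces}

Fix $v\in\R^2\setminus\{0\}$, and let $L_j$ be the vertical line through $jv$, $j\in\mathbb Z$. A \emph{singly periodic Scherk surface with period $2v$} is a connected, properly embedded minimal surface of $X$, invariant under translation by $2v$, with the following properties:
\begin{itemize}
\item it contains the lines $L_j$, and away from them it is a graph over an open subset of $\R^2\setminus\R v$;
\item its quotient is a sphere with four punctures;
\item two ends lie between vertical planes parallel to $v$, with $z\to+\infty$ on one and $z\to-\infty$ on the other, and the other two ends lie on opposite sides of the plane $\R v\times\R$.
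\end{itemize}

Suppose first that $\tau=0$ and that $v$ is not an eigenvector with nonzero eigenvalue. Then $z\mapsto|v|_z$ is periodic, constant or proper, so it has a critical point. After applying some $\Phi_h$, this point is $z=0$, which means $\langle Av,v\rangle=0$. In orthonormal coordinates with $v=(0,a)$, the matrix $A$ then has zero diagonal. For such $A$, Menezes \cite[Section 4]{Men} constructs the required surface whenever $a<\int_0^{c_0}|\partial_x|_z\,dz$, where $c_0>0$ is arbitrary. For these matrices $|\partial_x|_z$ has a positive lower bound, so every $a$ is allowed.

After reversing $z$ if necessary when $\tau=0$, three cases remain. In each we choose a vector $e$ independent of $v$ and use the coordinates $p=xe+yv$.
\begin{enumerate}
\item $\tau>0$ and $\det A>0$. Here $e$ is arbitrary.
\item $\tau>0$, the eigenvalues are $\lambda_1>0\ge\lambda_2$, and $Av\ne\lambda_1v$. We take $Ae=\lambda_1e$.
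\item The eigenvalues are $\lambda_1>0\ge\lambda_2$, and $Av=\lambda_1v$. We take $Ae=\lambda_2e$.
\end{enumerate}
We work at a reference height $T$. In cases 1 and 3, $T=0$. In case 2, $T\ge0$ will be large. In that case $|v|_T$, and the angle at height $T$ between the lines $\R e$ and $\R v$, are bounded below for $T\ge0$, while $|dx|_T\to\infty$.

In $X_n$ we consider the solutions on $[0,b]\times\R$, $2$-periodic in $y$, with
$$u(0,y)=n\sin\pi y,\qquad u(b,y)=c.$$
The pair $(b,c)$ runs along the polygonal path with vertices $(b_n,-n)$, $(n,-n)$, $(n,n)$, $(b_n,n)$, where $b_n>0$ will be small. As $n\to\infty$, the left boundary curve converges to $\bigcup L_j$ and the right one leaves every compact set. Let $q_j$ be the point of the left boundary at height $T$ near $L_j$. Let $\gamma$ be the component of the level set $\{z=T\}$ of the graph that contains $q_0$.

\begin{claim}\label{collar}
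Given $\eta>0$, there is $\epsilon>0$, independent of $T$, with the following property for $n\ge n(T)$. If $x\le R:=\epsilon|dx|_T$ on $\gamma$, then along $\gamma$ the graph makes an angle less than $\eta$ with the planes $\{x=\mathrm{const}\}$.
\end{claim}

\begin{proof}
The horizontal distance from a point at height $T$ to $\{x=0\}$ is $x/|dx|_T$. Take counterexamples with $\epsilon\to0$ and with $n$ as large as we wish. Apply $\Phi_{-T}$ and a horizontal translation to bring the bad points to the origin. Since $|v|_T$ is bounded below, Proposition \ref{comp}(b) gives a limit surface. It lies on one side of a vertical plane and meets that plane transversally at the origin. So the origin is on one of its boundary lines, and the level curve starting there is regular and leaves the plane. But this curve is a limit of subarcs of the curves $\gamma$, which are within distance $\epsilon$ of the plane. This is a contradiction.
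\end{proof}

Fix $\eta$ so small, independently of $T$, that an angle at most $\eta$ makes $\gamma$ a regular curve uniformly transverse to $e$. If $x\le R$ on $\gamma$, then $\gamma$ is a Lipschitz graph over an interval of the $y$-axis. Since the quotient of the strip is compact, $\gamma$ ends at some $q_j$, $j\ne0$. If $|j|\ge2$, then $\gamma$ would meet the different component $\gamma+2v$. So $j=\pm1$.

Let $\mathcal C$ be the connected set of solutions given by Proposition \ref{dir}(b). Let $\mathcal O_\pm\subset\mathcal C$ consist of the solutions for which $\max_\gamma x<R$ and $\gamma$ ends at $q_{\pm1}$. These two sets are open and disjoint.

They are also nonempty if $b_n<R$ is small enough. At the start of the path, Proposition \ref{dir}(a) gives $u\le n\sin\pi y+kb_n$. So $u<T$ on the line $y=-\frac12$, and $u\in\mathcal O_+$. In the same way, at the end of the path $u>T$ on the line $y=\frac12$, and $u\in\mathcal O_-$.

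Hence both sets have boundary points in $\mathcal C$. At a boundary point of $\mathcal O_\pm$, the limit of the arcs is again a regular level arc from $q_0$ to $q_{\pm1}$. So it is $\gamma$, and necessarily
\begin{equation}\label{tip}
\max_\gamma x=R.
\end{equation}
We choose $u_n\in\partial\mathcal O_+$ in cases 1 and 2, and $u_n\in\partial\mathcal O_-$ in case 3. Let $\Sigma_n$ be its graph. In case 3 we will need an upper barrier.

\begin{claim}\label{upper}
In case 3, given $0\le x_1<x_2$ and $K>0$, there is $C$ with the following property for large $n$. If $u_n\le K$ on an arc in $[x_1,x_2]\times[-K,K]$ that joins $\{x=x_1\}$ to $\{x=x_2\}$, then
$$u_n\le C-\log\sin\mu(x-x_1)\quad\text{for }x_1<x<x_2,\qquad \mu=\frac{\pi}{x_2-x_1}.$$
\end{claim}

\begin{proof}
Let $K'=2K+4$ and $\varphi=-\log\sin\mu(x-x_1)-\frac k2y^2$, so that $\varphi_{xx}=\mu^2+\varphi_x^2$. The lower order terms in \eqref{mse} are at most $C_0(1+g^{xx}u_x^2+g^{yy}u_y^2)$. Insert the derivatives of $\varphi$ into \eqref{mse}, with the coefficients taken at a height $z$. For $|y|\le K'$ the result is at most
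\begin{align*}
&\varphi_x^2\big[(1+C_0)g^{xx}+(k^2K'^2-k)\Delta\big]\\
&\qquad+\big[C_0+\mu^2g^{xx}+\mu^2k^2K'^2\Delta+(C_0k^2K'^2-k)g^{yy}\big].
\end{align*}
With $\zeta=\psi_n(z)$, the functions $g^{xx}$, $g^{yy}$ and $\Delta$ are positive multiples of $e^{2\lambda_2\zeta}$, $e^{2\lambda_1\zeta}$ and $e^{2\tau\zeta}$. As $\zeta\to+\infty$, we have $g^{xx}=o(\Delta)$, $\Delta=O(g^{yy})$ and $1+g^{xx}=o(g^{yy})$. So there are $k>0$ and $z_0$ such that both brackets are negative when $z,n\ge z_0$. Consequently $u_n-\varphi$ has no local maximum at which $|y|<K'$ and $u_n\ge z_0$.

By periodicity, $u_n\le K$ on two translates of the arc, one in $\{1<y<K'\}$ and one in $\{-K'<y<-1\}$. Also $u_n-\varphi\to-\infty$ as $x\to x_1$ or $x\to x_2$. Between the two translates we therefore have $u_n-\varphi\le\max\{K,z_0\}+kK'^2/2$. This region contains a full period.
\end{proof}

\begin{claim}\label{conn}
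If $T$ is chosen large enough in case 2, the intrinsic distances in $\Sigma_n$ between $q_{-1}$, $q_0$ and $q_1$ are bounded independently of $n$.
\end{claim}

\begin{proof}
The arc $\gamma$ has bounded length, which deals with one of the points $q_{\pm1}$. For the other, we first find a path to it from $q_0$, over a fixed bounded set, with a one-sided height bound.

\emph{Case 1.} For $\xi=x-R/2$, choose $h<0$ with $r_\xi(h)<R/2$. Proposition \ref{arch}, on the cylinder $0\le x\le R$, gives $u_n\ge h$ on the line $x=R/2$. By \eqref{tip}, this line meets $\gamma$ and $\gamma-2v$. So we get a path from $q_0$ to $q_{-1}$ on which $u_n\ge h$.

\emph{Case 2.} By the minimum principle, $u_n\ge T$ between $\gamma$ and the $y$-axis. By \eqref{tip}, this region contains a segment $[0,R]\times\{y_0\}$. Let $\xi_1$ be the covector with $\xi_1\circ A=\lambda_1\xi_1$ and $\xi_1(e)=1$. Fix $T$ so that $R/2>1+2|\xi_1(v)|$. Let $\xi$ be the affine function with differential $\xi_1$ that vanishes at $(R/2,y_0)$, and choose $h<0$ with $r_\xi(h)\le1$. The strip $\{|\xi|\le1\}$ meets the boundary of $G=[0,R]\times[y_0-2,y_0]$ only in the sides $y=y_0$ and $y=y_0-2$, where $u_n\ge T$. By Proposition \ref{arch}, $u_n\ge h$ on a segment joining these sides. Again we get a path from $q_0$ to $q_{-1}$ on which $u_n\ge h$.

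\emph{Case 3.} Claim \ref{upper}, applied to a subarc of $\gamma$, bounds $u_n$ from above on the line $x=R/2$. This line meets $\gamma$ and $\gamma+2v$. So we get a path from $q_0$ to $q_1$ on which $u_n\le h$, for a fixed $h$.

In cases 1 and 2, take a regular value $h'\in(h-1,h)$, and consider the component of $\{u_n\le h'\}$ containing $(0,-\frac12)$. The path confines it to a fixed bounded set, and it meets the boundary of the strip in one interval. Proposition \ref{area}(a) bounds the area of its graph in the slab $h-5\le z\le h-2$. At a regular height in $(h-4,h-3)$, this graph contains a level arc joining the boundary arcs near $L_{-1}$ and $L_0$. Remark \ref{rem}(i) now gives the claim. Case 3 is the same, with a superlevel set.
\end{proof}

Let $\Sigma$ be a subsequential limit of $(\Sigma_n,q_0)$. By Claim \ref{conn}, and since $q_1=q_{-1}+2v$, it is invariant under translation by $2v$, and its boundary is $\bigcup L_j$. By \eqref{tip} it does not lie in a vertical plane. So its interior is a graph over a simply connected periodic domain $\Omega\subset\{x>0\}$, and $\Omega/2v$ is an open annulus.

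Choose a smooth essential Jordan curve $\Gamma$ in the interior of $\Sigma/2v$. The part $\W$ of $\Sigma/2v$ on the far side of $\Gamma$ from the lines is an annular end. Two disjoint arcs, joining $L_0$ and $L_1$ to $\Gamma$, cut the remaining part into simply connected pieces $E_+$ and $E_-$. They are bounded by the upper and the lower half-lines respectively.

The corresponding pieces of $\Sigma_n$ lift to graphs over a fixed bounded set. By the minimum principle and Proposition \ref{area}, $z$ is bounded below on $E_+$ and bounded above on $E_-$, and both pieces have finite area in every slab. So they are proper, with $z\to\pm\infty$ on $E_\pm$. It remains to show that $\W$ does not accumulate anywhere.

\begin{claim}
The end $\W$ is proper in $X/2v$.
\end{claim}

\begin{proof}
Suppose that a sequence diverges in $\W$ and converges in $X/2v$. Lift it to a convergent sequence of $X$. The pointed limit of $\Sigma$ along it is complete, has no boundary, and lies in $\{x\ge\min_\Gamma x\}$. If it had $\nu>0$, disjoint disks of $\Sigma$ would have overlapping projections. So it is a vertical plane $\{x=x_*\}$, with $x_*>0$.

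Let $\W_n$ be the part of $\Sigma_n$ beyond the projection of $\Gamma$. Given $\delta>0$, we can find $x_0<x_*<x_1$ and a height $h$, at distance more than $2$ from the heights of $\Gamma$, such that for large $n$
\begin{equation}\label{slab}
x_1-x_0\le\delta|dx|_h,\qquad \W_n\cap\{|z-h|\le1\}\subset\{x\ge x_0\}.
\end{equation}
Indeed, if $|dx|_z$ is unbounded, take $x_0=0$, $x_1=x_*+1$ and a suitable $h$. Otherwise we are in case 3 with $\lambda_2=0$, and $|dx|_z$ is constant. Then take $x_0$ and $x_1$ close to $x_*$. Since $\Omega$ contains arcs crossing any compact subinterval of $(0,x_*)$, Claim \ref{upper} bounds the height of $\W_n\cap\{x\le x_0\}$ from above, uniformly in $n$. So any large $h$ will do.

Let $Z=\W_n\cap\{z=h,\ x\le x_1\}$, which is compact modulo $2v$. For large $n$, the intrinsic unit disk about a point of $Z$ lies in the interior of $\W_n$. The function $(x-x_0)/|dx|_h$ is nonnegative on this disk and at most $\delta$ at its center, by \eqref{slab}. By Proposition \ref{comp}(a), its Hessian on the disk of radius $\frac12$ is bounded in terms of $A$. So its gradient at the center is $O(\sqrt\delta)$. Fix $\delta$ small, and add a multiple of $v$ to $e$ to make it orthogonal to $v$ at height $h$. This does not change $x$. Near each point of $Z$, the level set is then a regular curve and a graph over the $y$-axis of bounded slope.

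Since $\W$ accumulates on the plane $\{x=x_*\}$, for large $n$ the set $Z$ contains three disjoint arcs that are graphs over $|y|\le3$ and lie in $\{x<x_1\}$. Take a point of $Z$ where $x$ is least, with $y$-coordinate $y_0\in[-1,1]$. The level curve through it cannot cross any of the three arcs. So it continues in $Z$ as a graph $x=f(y)$ over $[y_0-2,y_0+2]$. The function $f(y+2)-f(y)$ is nonpositive at $y_0-2$ and nonnegative at $y_0$, so it has a zero. Thus the curve meets its translate by $2v$ and coincides with it. It is a periodic graph.

Remove this curve from $Z$. What remains is compact modulo $2v$ and contains at least two of the arcs. Repeating the argument twice, we find three disjoint periodic level curves. By the minimum principle, $u_n\ge h$ between the outer two. So the middle curve consists of critical points of $u_n$, which contradicts its regularity.
\end{proof}

The half-turns about the lines $L_j$ differ by multiples of the translation by $2v$. So they all take $\Sigma$ to the same surface in $\{x\le0\}$. The union of $\Sigma$ with this surface is a smooth, properly embedded minimal surface. Its quotient is the double of $\Sigma/2v$ along two lines. This is a sphere with four ends, namely the doubles of $E_+$ and $E_-$ and two copies of $\W$. We have proved the following.

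\begin{theorem}\label{t3}
For every real $2\times2$ matrix $A$ and every $v\in\R^2\setminus\{0\}$, the space $\R^2\rtimes_A\R$ contains a properly embedded singly periodic Scherk minimal surface with period $2v$.
\end{theorem}

\end{document}
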